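\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BBX}{\mathbb{X}}
\newcommand{\BBO}{\mathbb{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\Br}{\mathfrak{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\gr}{\mathrm{gr}}
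\newcommand{\srt}{s_{r,t}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\AKh}{\mathit{AKh}}

\title{Annular Rasmussen invariants under Markov stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the values that the annular Rasmussen invariants of a braided knot take after sufficiently many Markov stabilizations. For the invariants $\srt$ of Truong--Zhang and $d_t$ of Grigsby--Licata--Wehrli, and for every $t>0$, suitable positive stabilizations drive the invariant down to its Bennequin bound, and suitable negative stabilizations drive it up to the opposite bound. This answers a question of Truong and Zhang in the negative: the transverse invariant they proposed is not invariant, and its stable value is a multiple of the self-linking number. We also show that the Hubbard--Saltz invariant $\kappa$ is unbounded on the braid representatives of every transverse link, and that any fixed number of outer gradings of annular Khovanov homology can be made to forget everything but the braid index and the writhe.
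\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kho} has been a source of invariants for both concordance and contact topology. Rasmussen \cite{Ras} derived his concordance invariant $s$ from Lee's deformation \cite{Lee}, and Plamenevskaya \cite{Pla} found a homology class $\psi$ that depends only on the transverse link represented by a closed braid. A transverse invariant is \emph{effective} if it separates two transverse links with the same smooth type and self-linking number. It is a long-standing question whether $\psi$ is effective; see \cite{LNS}.

The axis of a closed braid puts an additional filtration on the Khovanov complex \cite{APS,Rob}. Several invariants have been built from this filtration, partly in the hope of obtaining finer transverse information:
\begin{itemize}
\item the invariant $\kappa$ of Hubbard and Saltz \cite{HS}, which records the filtration level at which $\psi$ dies;
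\item the annular Rasmussen invariants $d_t$ of Grigsby, Licata and Wehrli \cite{GLW}, defined from Lee's complex;
\item the two-parameter family $\srt$ of Truong and Zhang \cite{TZ}, defined from the Sarkar--Seed--Szab\'o complex \cite{SSS}.
\end{itemize}
All three are invariants of braid conjugacy classes. By the transverse Markov theorem \cite{OS,Wri}, their transverse content is governed by their behavior under positive stabilization. Hubbard and Saltz found by computer a stabilization that increases $\kappa$ from $2$ to $4$. For $d_t$ and $\srt$ the problem was left open in \cite{GLW,TZ}, where it is shown that one stabilization changes $d_t$ by at most $t$ and $\srt$ by at most $(1-r)t$. Truong and Zhang asked whether the upper bound is always attained.

\begin{question}[{\cite[Question 1.5]{TZ}}]\label{q:main}
If $\sigma^+$ is a positive stabilization of $\sigma\in\Br_n$, is
\[
\srt(\sigma^+)=\srt(\sigma)+(1-r)t\qquad\text{for all } r,t\in[0,1]\,?
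\]
\end{question}

If so, $\srt(\sigma)-(1-r)nt$ would be a transverse invariant. The corresponding formula for $d_t$ holds at $t=0$ and $t=1$ \cite{GLW}, and it holds for stabilizations that end at a $3$-braid, by Martin's computation of $d_t$ for $3$-braids \cite{Mar}.

We show that the formula fails as badly as it can. For a braid with $N$ strands and writhe $W$ whose closure is a knot, $\srt$ lies between $(1-r)(W-N(1-t))$ and $(1-r)(W+(N-2)(1-t))$; see Lemma \ref{lem:bounds}. Our main theorem says that, starting from any such braid, stabilization reaches both extremes.

\begin{theorem}\label{thm:main}
Let $\sigma\in\Br_n$, $n\ge2$, be given by a word of length $\ell$ and writhe $w$, and suppose that its closure is a knot. For every $m\geq1$ there are braids $\sigma^{[m]},\sigma^{[-m]}\in\Br_{mn}$, obtained from $\sigma$ by $n(m-1)$ positive, respectively negative, stabilizations, such that
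\begin{align*}
\srt(\sigma^{[m]})&=(1-r)\bigl(w-n+mnt\bigr),\\
\srt(\sigma^{[-m]})&=(1-r)\bigl(w+n-2-(mn-2)t\bigr)
\end{align*}
for all $r,t\in[0,1]$ with $mt\geq n+\ell$. With $r=0$, the same formulas hold for $d_t$.
\end{theorem}

Recall that $\slk(\sigma)=w-n$ is the self-linking number. Theorem \ref{thm:main} identifies exactly when the proposed formula survives repeated stabilization, and it shows that no transverse information remains in the limit.

\begin{corollary}\label{cor:main}
Let $\sigma\in\Br_n$ have a knot as its closure, and let $r\in[0,1]$ and $t,t_0\in(0,1]$.
\begin{enumerate}
\item The formula of Question \ref{q:main} holds at $(r,t)$ at every step of every sequence of positive stabilizations of $\sigma$ if and only if $\srt(\sigma)=(1-r)(\slk(\sigma)+nt)$.
\item If $\slk(\sigma)<s_{\F_2}(\widehat\sigma)-1$, then some iterated positive stabilization of $\sigma$ gives a counterexample to Question \ref{q:main}.
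\item Any invariant of transverse knots that can be computed from the function $\srt(\sigma)-(1-r)nt$ on $[0,1]\times[t_0,1]$ depends only on the self-linking number.
\end{enumerate}
The same statements hold for $d_t$, with Rasmussen's original invariant in place of $s_{\F_2}$.
\end{corollary}

For the unknot we compute the whole function. This shows that the order of magnitude $m\sim1/t$ in Theorem \ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:unknot}
Let $\tau_m=(\sigma_1^{-1})^{[m]}\in\Br_{2m}$. For all $r,t\in[0,1]$,
\[
\srt(\tau_m)=(1-r)\max\{-1,\ 2mt-3\},
\]
and $d_t(\tau_m)=2mt-3$ whenever $mt\geq 2$.
\end{theorem}

In particular, $\tau_2=\sigma_1^{-3}\sigma_2\sigma_1\sigma_3\sigma_2$ is a positive stabilization of $\sigma_1^{-1}\sigma_2$, and for $t\le\frac12$ this stabilization \emph{lowers} $\srt$ by $(1-r)t$.

The loss of information already takes place in annular Khovanov homology $\AKh$, and here there is no restriction on the number of components.

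\begin{theorem}\label{thm:outer}
Let $\sigma,\sigma'\in\Br_n$, $n\ge2$, have the same writhe. The annular Khovanov homologies of the closures of $\sigma^{[m]}$ and $\sigma'^{[m]}$ are isomorphic, as bigraded vector spaces, in each of the top $m$ and bottom $m$ annular gradings. Moreover $\kappa(\sigma^{[m]})\geq2m$.
\end{theorem}

The braid $\sigma^{[m]}$ is obtained by keeping the link fixed and replacing the axis by its $m$-strand cable, which is again an unknot. A resolution of $\sigma$ containing a turnback then misses the new axis' spanning disk in $2m$ of the $mn$ points where the braid meets it. Such resolutions are therefore far from the extreme annular gradings, while their quantum gradings stay bounded, and in the relevant range the crossings of $\sigma$ can be switched at will. The idea of pushing turnbacks out of a range of gradings comes from Rozansky's work on infinite twists \cite{Roz}; twisting was used to study the stability of $\psi$ by Hubbard and Lee \cite{HL}. Twisting changes the link, whereas cabling the axis preserves even its transverse type.

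We do not decide whether $\psi$ is effective. Nor do we decide the effectiveness of the invariants obtained by optimizing over all braid representatives, namely $\kappa_{\min}$ of \cite{HS} and the supremum of $\srt(\sigma)-(1-r)nt$.

\section{Background}

This section fixes notation and lists the properties of the two deformed Khovanov complexes that we use.

\subsection{Annular links and braids}

We draw annular links on $S^2\setminus\{\BBX,\BBO\}$, where $\BBX$ and $\BBO$ are the two points at which the axis meets $S^2$. An isotopy or Reidemeister move is \emph{annular} if it avoids these points. A circle in a complete resolution is \emph{nontrivial} if it separates $\BBX$ from $\BBO$.

A braid $\beta\in\Br_{n+1}$ is a positive (respectively negative) \emph{stabilization} of $\alpha\in\Br_n$ if $\beta$ is conjugate to $\alpha'\sigma_n$ (respectively $\alpha'\sigma_n^{-1}$) for some conjugate $\alpha'$ of $\alpha$. A braid is \emph{quasipositive} if it is a product of conjugates of the $\sigma_i$, and \emph{quasinegative} if it is a product of conjugates of the $\sigma_i^{-1}$. Positive stabilization preserves quasipositivity, and negative stabilization preserves quasinegativity. Closed braids carry the braid-like orientation, denoted $o$, and we use the same letter for a braid word and for the diagram of its closure.

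\subsection{Khovanov chains and gradings}

A Khovanov generator of an oriented diagram $D$ is a complete resolution with each circle labeled $v_+$ or $v_-$. Its homological grading $h$ is the number of $1$-resolutions minus the number of negative crossings. Its quantum grading is
\begin{equation}\label{eq:q}
q=h+w(D)+\#v_+-\#v_-,
\end{equation}
where $w(D)$ is the writhe. Its annular grading $k$ is $\#v_+-\#v_-$ counted on nontrivial circles only. If $D$ meets an arc from $\BBX$ to $\BBO$ in $j$ points, then $|k|\le j$ for all generators. For a closed braid, $\vv_-$ and $\vv_+$ denote the oriented resolution with all labels $v_-$ and with all labels $v_+$.

The \emph{degree} of a generator is $(h,q,q-k)\in\Z^3$, and $\Z^3$ has the product order. A set $U\subset\Z^3$ is an \emph{up-set} if $u\in U$ and $u'\geq u$ imply $u'\in U$. We describe such sets by inequalities in $h$, $q$ and $k$. For $r,t\in[0,1]$ put
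\[
\gr_{r,t}=rh+(1-r)(q-tk).
\]
This is a nonnegative linear combination of $h$, $q$ and $q-k$, so $\{\gr_{r,t}>c\}$ is an up-set.

\subsection{A homotopy category of filtered complexes}

The homotopies associated to Reidemeister moves lower $h$ by one, and we need to keep track of this. Say that a linear map between $\Z^3$-graded vector spaces has \emph{degree at least $u$} if each of its homogeneous components has degree $\geq u$.

\begin{definition}
The objects of $\CK$ are finite-dimensional $\Z^3$-graded vector spaces with a differential $\partial$ of degree at least $(1,0,0)$. The morphisms are chain maps of degree at least $(0,0,0)$, modulo homotopies of degree at least $(-1,0,0)$. The category $\CK'$ is defined in the same way using only the gradings $(h,q)$.
\end{definition}

Let $A[1]$ be $A$ with $h$ lowered by one and the differential negated. The cone of $f\colon A\to B$ is $A[1]\oplus B$ with the usual differential. As for ordinary complexes, this makes $\CK$ and $\CK'$ triangulated. If $A\subset B$ is a subcomplex spanned by homogeneous generators, the cone of the inclusion is equivalent to $B/A$, and the cone of the projection $B\to B/A$ is equivalent to $A[1]$.

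Let $\partial_1$ be the part of $\partial$ that raises $h$ by exactly one. It is a differential, and equivalent objects of $\CK'$ have isomorphic $\partial_1$-homology.

For an up-set $U$, let $A_U$ be the span of the generators with degree in $U$, let $U^-=U-(1,0,0)$, and set
\[
\bH_U(A)=\{z\in A_U\mid\partial z=0\}\big/\partial(A_{U^-}).
\]
This is a functor on $\CK$. If $U$ is defined by conditions on $h$ and $q$ alone, it is a functor on $\CK'$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Let $f\colon A\to B$ be a morphism with $\bH_U(\cone f)=0$. Then every cycle in $B_U$ is homologous to $f(u)$ for some cycle $u\in A_U$.
\item If $A$ is $\partial_1$-acyclic, then $\bH_{\{h\geq h_0\}}(A)=0$ for all $h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cycle $z\in B_U$ gives a cycle $(0,z)\in(\cone f)_U$. So $(0,z)=(-\partial u,f(u)+\partial v)$ for some $(u,v)\in(\cone f)_{U^-}$, and $A[1]_{U^-}$ is $A_U$.

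(2) The part of a cycle $z$ in its lowest homological grading $h\geq h_0$ is a $\partial_1$-cycle, so it equals $\partial_1u$ for some $u$ in grading $h-1$. Replace $z$ by $z-\partial u$ and repeat.
\end{proof}

\subsection{The two deformations}\label{sec:axioms}

From now on $\CC(D)$ denotes either the filtered Sarkar--Seed--Szab\'o complex $\CC_{\mathit{ftot}}(D)$ over $\F_2$ or Lee's complex over $\mathbb{C}$. We use only the following facts. They are proved in \cite[Sections 3--5]{SSS} and \cite[Section 3]{TZ} for the first complex, and in \cite{Lee,Ras,GLW} for the second; for (C4) see also \cite{Tur,BNM}.

\begin{enumerate}
\item[(C1)] The complex $\CC(D)$ is an object of $\CK$.
\item[(C2)] The generators in which a given crossing is $1$-resolved span a subcomplex. Up to shifts in $h$ and $q$, this subcomplex and the quotient are the complexes of the two diagrams obtained by resolving that crossing.
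\item[(C3)] A Reidemeister move induces an equivalence in $\CK'$, and an annular one induces an equivalence in $\CK$. If $h$ and $q$ are taken without their orientation-dependent normalizations, this holds up to a shift that depends only on the type of the move.
\item[(C4)] The differential $\partial_1$ is that of Bar-Natan, respectively Lee. Put $(a,b)=(v_-,\,v_-+v_+)$, respectively $(a,b)=(v_-+v_+,\,v_--v_+)$. Each orientation $o'$ determines a labeling $g(o')$ of its oriented resolution by $a$ and $b$, and $g(-o')$ is obtained by exchanging $a$ and $b$. The $g(o')$ form a basis of the $\partial_1$-homology. In the basis of all $a,b$ labelings, the coefficient of $g(o')$ vanishes on $\partial_1$-boundaries. On $\partial_1$-homology, Reidemeister equivalences carry each $g(o')$ to a nonzero multiple of the corresponding generator. A saddle joining two components does the same if $o'$ extends over the saddle, and kills $g(o')$ otherwise.
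\end{enumerate}

The bound on the homotopies in (C3) holds because the equivalences are obtained by canceling components of $\partial$ of degree exactly $(1,0,0)$.

If $D$ represents a knot or an unlink, its $\partial_1$-homology lies in grading $h=0$. Every class in $H_*(\CC(D))$ then has a representative supported in $h\geq0$, and taking the $h=0$ part identifies $H_*(\CC(D))$ with the $\partial_1$-homology. This identification is natural for morphisms in $\CK'$. Let $\fg(o')$ be the class corresponding to $g(o')$. For a closed braid we abbreviate $\fg(o)$ to $\fg$.

\begin{definition}
The invariant $\srt(D,o')$ is the largest $c$ for which $\fg(o')$ has a representative supported in $\{\gr_{r,t}\geq c\}$.
\end{definition}

For the Sarkar--Seed--Szab\'o complex this is the invariant of \cite{TZ}. For Lee's complex, $s_{0,t}$ is the invariant $d_t$ of \cite{GLW}. It is continuous in $(r,t)$. Unless we say otherwise, statements about $\srt$ apply to both complexes.

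\begin{lemma}\label{lem:axis}
An isotopy of an oriented knot in $S^3$ that crosses the axis $j$ times changes $\srt$ by at most $(1-r)tj$. In particular, one stabilization changes $\srt$ by at most $(1-r)t$.
\end{lemma}

\begin{proof}
Up to annular isotopy, crossing the axis once amounts to moving $\BBX$ across one strand of the diagram. This leaves the complex, the class $\fg$, and the gradings $h$ and $q$ unchanged. In each resolution exactly one circle switches between trivial and nontrivial, so $k$ changes by $\pm1$.
\end{proof}

\section{Annular invariants under stabilization}

\subsection{Cabling the axis}

Fix $n\ge2$. For $i\geq1$ and $j\geq0$ define
\[
\gamma=\sigma_{n-1}\cdots\sigma_2\sigma_1,\qquad
\rho_i=\sigma_{n+i-1}\cdots\sigma_{i+1}\sigma_i,\qquad
\Omega_j=\gamma^{-j}\rho_1\rho_2\cdots\rho_j\in\Br_{n+j}.
\]
Let $\overline\Omega_j$ be the word $\Omega_j$ with every crossing switched.

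\begin{definition}
For an $(n,n)$-tangle diagram $T$, placed on the first $n$ strands, and $m\geq1$, set
\[
T^{[m]}=T\,\Omega_{n(m-1)},\qquad T^{[-m]}=T\,\overline\Omega_{n(m-1)}.
\]
\end{definition}

The word $\rho_1\cdots\rho_{n(m-1)}$ is the $n$-strand blackboard cable of $\sigma_1\cdots\sigma_{m-1}$, and $\gamma^{-n(m-1)}$ consists of $m-1$ negative full twists. So the closure of $T^{[m]}$ is the zero-framed satellite, with pattern $T$, of the unknotted closed braid $\sigma_1\cdots\sigma_{m-1}$. The same holds for $T^{[-m]}$ with the mirror image of this companion. If $\sigma$ has writhe $w$, then $\sigma^{[\pm m]}$ has $mn$ strands and writhe $w\pm n(m-1)$.

\begin{lemma}\label{lem:cable}
\begin{enumerate}
\item For $\sigma\in\Br_n$, the braid $\sigma\Omega_{j+1}$ is a positive stabilization of $\sigma\Omega_j$, and $\sigma\overline\Omega_{j+1}$ is a negative stabilization of $\sigma\overline\Omega_j$.
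\item The closure of $T^{[\pm m]}$ can be simplified to the closure of $T$ by Reidemeister moves that take place outside $T$ and do not depend on $T$.
\item Suppose that $T$ is the composite of an $(n,n-2)$-tangle and an $(n-2,n)$-tangle. Then the closure of $T^{[\pm m]}$ is annularly isotopic to a diagram that meets an arc from $\BBX$ to $\BBO$ in $m(n-2)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the positive case; the negative one is its mirror image. The braid relations give $\rho_i\sigma_{p+1}=\sigma_p\rho_i$ for $i\le p\le n+i-2$. Hence
\[
\rho_1\cdots\rho_j\,\sigma_{p+j}=\sigma_p\,\rho_1\cdots\rho_j\qquad(1\le p\le n-1).
\]
The generator $\sigma_{n+j}$ occurs exactly once in $\Omega_{j+1}$, as the first letter of $\rho_{j+1}$. Deleting it leaves
\[
\gamma^{-j-1}\rho_1\cdots\rho_j\,(\sigma_{n+j-1}\cdots\sigma_{j+1})=\gamma^{-j-1}\gamma\,\rho_1\cdots\rho_j=\Omega_j.
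\]
This proves (1). It also proves (2), because the deletion is a Reidemeister I move on $S^2$ and the remaining moves are braid relations outside $T$.

For (3), absorb the full twists into the second factor of $T$, so that the pattern is $T_1T_2$ with $n-2$ strands between $T_1$ and $T_2$. Slide $T_2$ once around the companion solid torus until it reaches the other side of $T_1$. This is an annular isotopy. The result is the $(n-2)$-strand cable of $\sigma_1\cdots\sigma_{m-1}$ with the tangle $T_2T_1$ inserted at one place.
\end{proof}

\subsection{Switching crossings of the pattern}

For a word $\beta$ in the generators of $\Br_n$, let $\bC(\beta^{[\pm m]})$ be the complex $\CC(\beta^{[\pm m]})$ with $q$ lowered by the writhe of $\beta$. The case $m=1$ defines $\bC(\beta)$.

Suppose $\beta_+$ contains a letter $\sigma_i$. Let $\beta_0$ be obtained by deleting this letter, and $\beta_-$ by replacing it with $\sigma_i^{-1}$. By (C2) and \eqref{eq:q} there are degree-preserving short exact sequences
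\begin{equation}\label{eq:ses}
\begin{gathered}
0\to E_+\to\bC(\beta_+^{[\pm m]})\to\bC(\beta_0^{[\pm m]})\to0,\\
0\to\bC(\beta_0^{[\pm m]})\to\bC(\beta_-^{[\pm m]})\to E_-\to0.
\end{gathered}
\end{equation}
Here $E_+$ and $E_-$ are shifted copies of the complex of $T^{[\pm m]}$, where $T$ is the word with that letter replaced by a cap and a cup. Composing the projection with the inclusion gives a map $\bC(\beta_+^{[\pm m]})\to\bC(\beta_-^{[\pm m]})$.

Now let $\beta$ be a word of length $\ell$ whose closure is a knot, and let $\beta'$ be obtained from $\beta$ by switching some positive letters to negative ones. The closure of $\beta'$ is again a knot. Composing the maps above, we obtain a degree-preserving chain map
\[
f\colon\bC(\beta^{[\pm m]})\longrightarrow\bC(\beta'^{[\pm m]}).
\]
It is the identity on the oriented resolution, so it sends $g(\pm o)$ to $g(\pm o)$. Therefore $f$ is an isomorphism on $\partial_1$-homology and on homology, and $f_*\fg=\fg$.

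\begin{proposition}\label{prop:cone}
Let $M=\cone f$.
\begin{enumerate}
\item In $\CK$, $M$ is equivalent to a complex $M'$ whose generators all have $|k|\le m(n-2)$.
\item In $\CK'$, $M$ is equivalent to a $\partial_1$-acyclic complex $M''$ whose generators all have $|q|\le n+2\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $M$ is $\partial_1$-acyclic, and so is any equivalent complex. The objects equivalent to one satisfying the stated bound on $k$, or on $q$, are closed under shifts in $h$ and under cones. The map $f$ is a composite of maps whose cones are of the form $E_+[1]$ or $E_-$. By the octahedral axiom it suffices to establish the two bounds for $E_\pm$.

The bound on $k$ follows from Lemma \ref{lem:cable}(3) and (C3).

For the bound on $q$, note that by Lemma \ref{lem:cable}(2) the moves that simplify $\beta_\pm^{[m]}$ or $\beta_\pm^{[-m]}$ to $\beta_\pm$ also remove the cabling from the resolved diagram. By (C3) they do so with the same grading shifts. Thus $E_\pm$ is equivalent in $\CK'$ to the complex $E_\pm$ for $m=1$, whose generators are among those of $\bC(\beta_\pm)$. Each such generator has $|h|\le\ell$ and at most $n+\ell$ circles, so $|q|\le n+2\ell$ by \eqref{eq:q}.
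\end{proof}

The two models $M'$ and $M''$ are different complexes, and neither need satisfy the other's bound. The next statement combines them.

\begin{proposition}\label{prop:transfer}
Let $U$ and $U_0$ be up-sets, with $U_0$ defined by conditions on $h$ and $q$. Suppose that
\begin{enumerate}
\item $U$ and $U_0$ agree on the degrees with $|k|\le m(n-2)$, and
\item for some $h_0$, the sets $U_0$ and $\{h\geq h_0\}$ agree on the degrees with $|q|\le n+2\ell$.
\end{enumerate}
If $\fg$ has a representative in $\bC(\beta'^{[\pm m]})_U$, then it has one in $\bC(\beta^{[\pm m]})_U$.
\end{proposition}

\begin{proof}
The regions in (1) and (2) are invariant under translation in $h$, so the same agreements hold for $U^-$ and $U_0^-$. Since $M'$ and $M''$ are equivalent in $\CK'$,
\[
\bH_U(M)\cong\bH_U(M')=\bH_{U_0}(M')\cong\bH_{U_0}(M'')=\bH_{\{h\geq h_0\}}(M'').
\]
The last group vanishes by Lemma \ref{lem:lift}(2). By Lemma \ref{lem:lift}(1), the given representative is homologous to $f(u)$ for a cycle $u\in\bC(\beta^{[\pm m]})_U$. Since $f_*$ is an isomorphism preserving $\fg$, the cycle $u$ represents $\fg$.
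\end{proof}

\subsection{The stable values}

The next two lemmas are variants of known facts. The lower bound in the first is due to \cite{GLW,TZ}, and for $d_t$ the upper bound is in \cite{Mar}. The second refines the computation for quasipositive braids in \cite{GLW,TZ}.

\begin{lemma}\label{lem:bounds}
If $\beta\in\Br_N$ has writhe $W$ and its closure is a knot, then
\[
(1-r)\bigl(W-N(1-t)\bigr)\le\srt(\beta)\le(1-r)\bigl(W+(N-2)(1-t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ and $R$ be the words obtained from $\beta$ by making every letter positive, respectively negative. We have degree-preserving maps $\bC(P)\to\bC(\beta)\to\bC(R)$ that preserve $\fg$.

A saddle changes the number of trivial circles by at most one, and the oriented resolution has none. So a generator of $\bC(P)$ or $\bC(R)$ has at most $|h|$ trivial circles. By \eqref{eq:q}, every generator of $\bC(P)$ has $h\geq0$ and $q-k\geq0$, and hence
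\[
\gr_{r,t}\geq(1-r)(1-t)k\geq-(1-r)(1-t)N.
\]
This gives the lower bound.

Likewise every generator of $\bC(R)$ has $h\le0$ and $q-k\le0$, so $\gr_{r,t}\le(1-r)(1-t)k$. The only generator with $k>N-2$ is $\vv_+$. If the upper bound failed, $\fg$ would therefore be represented in $\bC(R)$ by a multiple of $\vv_+$. This is impossible, because both $g(o)$ and $g(-o)$ have nonzero coefficient in $\vv_+$.
\end{proof}

\begin{lemma}\label{lem:qp}
Let $\beta\in\Br_N$ have writhe $W$.
\begin{enumerate}
\item Suppose $\beta$ is quasipositive and its closure is a knot or an unlink. If the up-set $U$ does not contain the degree of $\vv_-$, then neither $\fg(o)$ nor $\fg(-o)$ has a representative in $\CC(\beta)_U$.
\item Suppose $\beta$ is quasinegative and its closure is a knot. Then $\fg$ has a representative supported in $\{h\geq0,\ q\geq W+N-2,\ q-k\geq W\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
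By (C3) and (C4), we may take $\beta$ to be a word $\prod_j\omega_j\sigma_{i_j}^{\pm1}\omega_j^{-1}$, with all middle letters positive in case (1) and all negative in case (2). Deleting the middle letters gives a diagram that annular moves reduce to the crossingless diagram $1_N$.

(1) Projecting to the oriented resolution of the middle letters and applying these moves gives a morphism $\bC(\beta)\to\CC(1_N)$ in $\CK$. It sends $\fg(\pm o)$ to a nonzero multiple of $g(\pm o)$. The target has zero differential, and $\vv_-$ appears in both $g(o)$ and $g(-o)$. The degree of $\vv_-$ is the same in $\bC(\beta)$ and $\CC(1_N)$, and the claim follows.

(2) Dually, there is a morphism $\CC(1_N)\to\bC(\beta)$. Let $y\in\CC(1_N)$ carry the same label as $g(o)$ on the first circle and $v_+$ on all the others. In $y$ the coefficient of $g(o)$ is nonzero and that of $g(-o)$ is zero. By (C4), the image of $y$ represents a nonzero multiple of $\fg$. Every term of $y$ has $h=0$, $q\geq N-2$ and $q-k=0$.
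\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The braids $\sigma^{[\pm m]}$ are iterated stabilizations of $\sigma$ by Lemma \ref{lem:cable}(1). The asserted values are the lower bound of Lemma \ref{lem:bounds} for $\sigma^{[m]}$ and the upper bound of that lemma for $\sigma^{[-m]}$. It remains to prove the reverse inequalities. Let $P$ and $R$ be the all-positive and all-negative versions of the word $\sigma$, and put $Q=n+2\ell$. We work in the complexes $\bC$, in which $q$ has been lowered by the writhe of the pattern.

\emph{Positive stabilizations.} Set
\[
U_0=\{h\geq1\}\cup\{q>Q\},\qquad U=U_0\cup\{q-tk>mnt-n\}.
\]
If $q\le Q$ and $|k|\le m(n-2)$, then
\[
q-tk\le n+2\ell+mnt-2mt\le mnt-n,
\]
because $mt\geq n+\ell$. So $U$ and $U_0$ satisfy the hypotheses of Proposition \ref{prop:transfer}, with $h_0=1$.

Suppose that $\srt(\sigma^{[m]})>(1-r)(w-n+mnt)$. Then $\fg$ has a representative in $\bC(\sigma^{[m]})$ all of whose terms satisfy $\gr_{r,t}>(1-r)(mnt-n)$. Each such term has $h\geq1$ or $q-tk>mnt-n$, so it lies in $U$. Proposition \ref{prop:transfer}, with $\beta=P$ and $\beta'=\sigma$, gives a representative of $\fg$ in $\bC(P^{[m]})_U$.

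The braid $P^{[m]}$ is quasipositive, since it is an iterated positive stabilization of $P$. Its generator $\vv_-$ has $(h,q,k)=(0,-n,-mn)$, which is not in $U$. This contradicts Lemma \ref{lem:qp}(1).

\emph{Negative stabilizations.} Set
\[
U_0=\{h\geq0\}\cap\{q\geq-Q\},\qquad U=U_0\cap\{q-tk\geq n-2-(mn-2)t\}.
\]
If $q\geq-Q$ and $|k|\le m(n-2)$, then
\[
q-tk\geq-n-2\ell-mnt+2mt\geq n-mnt\geq n-2-(mn-2)t.
\]
So Proposition \ref{prop:transfer} applies again, with $h_0=0$.

The braid $R^{[-m]}$ is quasinegative. By Lemma \ref{lem:qp}(2), $\fg$ has a representative in $\bC(R^{[-m]})$ whose terms satisfy $h\geq0$, $q\geq n-2$ and $q-k\geq n-mn$. Since $q-tk=(1-t)q+t(q-k)$, these terms lie in $U$. Proposition \ref{prop:transfer}, with $\beta=\sigma$ and $\beta'=R$, gives a representative of $\fg$ in $\bC(\sigma^{[-m]})_U$. Its terms have $\gr_{r,t}\geq(1-r)(n-2-(mn-2)t)$. Restoring the shift by $w$ gives the required inequality.
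\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $\beta\in\Br_N$ with closure a knot, put
\[
\epsilon_{r,t}(\beta)=\srt(\beta)-(1-r)\bigl(\slk(\beta)+Nt\bigr).
\]
This is nonnegative by Lemma \ref{lem:bounds}, and by Lemma \ref{lem:axis} it cannot increase under positive stabilization. The formula of Question \ref{q:main} says that it does not change. By Theorem \ref{thm:main}, for large $m$ we have $\epsilon_{r,t}(\sigma^{[m]})=0$ for all $r$ and all $t\geq t_0$. (If $n=1$, stabilize once first.) This proves (1) and (3).

For (2), we have $s_{0,0}=s_{\F_2}-1$ by \cite[Theorem 1.1]{TZ}, and $d_0=s-1$ by \cite{GLW}. So the hypothesis says that $\epsilon_{0,0}(\sigma)>0$. By continuity $\epsilon_{0,t}(\sigma)>0$ for small $t>0$, and (1) applies.
\end{proof}

\subsection{Applications to braids closing to the unknot}

We now take $n=2$ and $\sigma=\sigma_1^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:unknot}]
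\emph{Lower bounds.} Lemma \ref{lem:bounds} gives $\srt(\tau_m)\geq(1-r)(2mt-3)$.

Let $J$ be the closure of $\sigma_1\cdots\sigma_{m-1}$, so that $\srt(J)\geq(1-r)(mt-1)$ by the same lemma. The closure of $\tau_m$ is the band sum, inside a tubular neighborhood of $J$, of $J$ and a zero-framed longitude on the boundary of that neighborhood. The longitude bounds a disk outside the neighborhood that meets the axis in $m$ points. Pushing across this disk is an isotopy from the closure of $\tau_m$ to $J$. By Lemma \ref{lem:axis}, $\srt(\tau_m)\geq-(1-r)$.

\emph{The turnback terms.} Write $C_+$, $C_0$ and $C_-$ for $\bC(\sigma_1^{[m]})$, $\bC(1_2^{[m]})$ and $\bC(\tau_m)$, and consider the sequences \eqref{eq:ses}. Sliding the cup as in Lemma \ref{lem:cable}(3) turns the resolved diagram into an unknot inside a ball. So $E_\pm$ is equivalent in $\CK$ to a shifted copy of the complex of a crossingless trivial circle. As in the proof of Proposition \ref{prop:cone}, the shift is the same as for $m=1$. Thus the generators $v_-,v_+$ of these models have $k=0$, and their $(h,q)$ gradings are
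\[
(-1,-2),\ (-1,0)\quad\text{for }E_-,\qquad\qquad(0,0),\ (0,2)\quad\text{for }E_+[1].
\]
Note that $q$ on $C_-$ is one more than on $\CC(\tau_m)$.

\emph{Lee's complex.} Suppose that $mt\geq2$, and let $U=\{q-tk>2mt-2\}$. The four generators above lie outside $U$. If $\fg$ had a representative in $(C_-)_U$, two applications of Lemma \ref{lem:lift}(1) would give a cycle in $(C_+)_U$ that maps to $\fg$, and so represents $\fg$. This contradicts Lemma \ref{lem:qp}(1), because $\vv_-\in C_+$ has $q-tk=2mt-2$. Hence $d_t(\tau_m)=2mt-3$.

\emph{The Sarkar--Seed--Szab\'o complex.} The case $r=1$ follows from Lemma \ref{lem:bounds}. Let $r<1$ and $t<1/m$, and suppose that $\srt(\tau_m)>-(1-r)$. Then $\fg$ has a representative in $(C_-)_U$, where $U=\{\gr_{r,t}>0\}$. The model of $E_-$ has no generators in $U$, so by Lemma \ref{lem:lift}(1) there is a cycle $z\in(C_0)_U$ that maps to $\fg$.

The closure of $1_2^{[m]}$ is a two-component unlink. Call its orientations $\pm o$ and $\pm o'$. The inclusion $C_0\to C_-$ preserves the coefficients of $g(\pm o)$, so
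\[
[z]=\fg(o)+\alpha\,\fg(o')+\alpha'\,\fg(-o'),\qquad\alpha,\alpha'\in\F_2.
\]
The saddle component of the differential of $C_+$ is a morphism $C_0\to E_+[1]$. By (C4) it kills $\fg(\pm o)$ and sends $\fg(\pm o')$ to the classes of $a$ and $b$, in some order. The only generator of the model of $E_+[1]$ lying in $U$ is $v_+=a+b$. Hence $\alpha=\alpha'$.

Let $\Sigma$ be the sum of all four canonical classes of $C_0$. We have shown that either $\fg(o)=[z]$ or $\fg(-o)=[z]+\Sigma$. In the crossingless diagram of the unlink, $\Sigma$ is $v_+\otimes v_+$. By (C3) it has a representative in $C_0$ with $h\geq0$ and $q\geq2$. Since $k\le2m$, this representative has $\gr_{r,t}\geq(1-r)(2-2mt)>0$. So one of $\fg(\pm o)$ has a representative in $(C_0)_U$. But $1_2^{[m]}$ is quasipositive, and $\vv_-\in C_0$ has $\gr_{r,t}=(1-r)(2mt-2)<0$. This contradicts Lemma \ref{lem:qp}(1).

Thus $\srt(\tau_m)=-(1-r)$ for $t<1/m$, and by continuity also for $t=1/m$. Finally, $\srt(\tau_m)-2m(1-r)t$ is nonincreasing in $t$, because $k\geq-2m$ on all generators. It equals its lower bound $-3(1-r)$ at $t=1/m$, and therefore for all $t\geq1/m$.
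\end{proof}

\begin{example}
Work with the Sarkar--Seed--Szab\'o complex. The braid $\sigma_1^{-1}\Omega_1=\sigma_1^{-2}\sigma_2\sigma_1$ is conjugate to $\sigma_1^{-1}\sigma_2$. It is a positive stabilization of $\tau_1=\sigma_1^{-1}$, which has $\srt=-(1-r)$. It is also a negative stabilization of $\sigma_1$, which has $\srt\geq(1-r)(2t-1)$. Lemma \ref{lem:axis} therefore gives $\srt(\sigma_1^{-1}\sigma_2)=(1-r)(t-1)$. One more positive stabilization produces $\tau_2$, and
\[
\srt(\tau_2)-\srt(\sigma_1^{-1}\sigma_2)=(1-r)\max\{-t,\ 3t-2\}.
\]
This differs from $(1-r)t$ for all $r<1$ and $0<t<1$. For $t\le\frac12$ it is the smallest value allowed by Lemma \ref{lem:axis}.

For Lee's complex, $d_t(\sigma_1^{-1})=-1$, so the expected formula predicts $d_t(\tau_3)=4t-1$. The true value on $[\frac23,1]$ is $6t-3$.
\end{example}

Truong and Zhang consider the set $\mathfrak M'_{t_0}$ of braids, on any number $N$ of strands, for which $\srt$ has the maximal slope $(1-r)N$ for all $r$ and all $t\in[t_0,1)$. They show that it is closed under positive stabilization.

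\begin{corollary}
For every $t_0\in(0,1)$, every transverse knot has a braid representative in $\mathfrak M'_{t_0}$, and $\mathfrak M'_{t_0}$ is not closed under positive destabilization. The sets $\mathfrak M'_{1/m}$, $m\geq2$, are pairwise distinct.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:main}. By Theorem \ref{thm:unknot}, $\tau_m\in\mathfrak M'_{t_0}$ if and only if $t_0\geq1/m$. Each $\tau_m$ destabilizes positively to $\tau_1$, which lies in none of these sets.
\end{proof}

\begin{remark}
The braid $\tau_3$ is transversely isotopic to a negative stabilization, so $\psi(\tau_3)=0$ by \cite{Pla}. Nevertheless $d_t(\tau_3)$ has maximal slope on $[\frac23,1)$. Thus maximal slope at a single $t<1$ does not force $\psi\neq0$, contrary to a passing remark in \cite[Section 2.2]{Mar}.
\end{remark}

\section{The outer annular gradings}

In this section we use the undeformed Khovanov complex over $\F_2$. Its differential does not increase $k$, so the generators with $k\le i$ span a subcomplex $\CF_i$. The filtered chain homotopy type is an annular link invariant, and the homology of the associated graded complex is $\AKh$ \cite{APS,Rob}. For a braid $\beta\in\Br_N$ the cycle $\vv_-$ represents $\psi$, and Hubbard and Saltz \cite{HS} define
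\[
\kappa(\beta)=N+\min\{i\mid[\vv_-]=0\in H_*(\CF_i)\},
\]
with $\kappa(\beta)=\infty$ if $\psi\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:outer}]
The sequences \eqref{eq:ses} also exist for the Khovanov complex. They preserve all three gradings, and the maps between the braid complexes send $\vv_-$ to $\vv_-$. By Lemma \ref{lem:cable}(3), the terms $E_\pm$ are filtered homotopy equivalent to complexes supported in $|k|\le m(n-2)$. So deleting a letter of $\sigma$ induces isomorphisms on $\AKh$ in annular gradings $|k|>m(n-2)$, and on $H_*(\CF_i)$ for $i<-m(n-2)$.

Deleting all the letters identifies these groups for $\sigma^{[m]}$ with those for $1_n^{[m]}$, up to a shift of $q$ by the writhe of $\sigma$. The annular gradings $k\equiv mn\pmod 2$ with $m(n-2)<|k|\le mn$ are the top $m$ and the bottom $m$. This proves the first statement.

The braid $1_n^{[m]}$ is quasipositive, so its class $\psi$ is nonzero \cite{Pla}. Hence $[\vv_-]\neq0$ in $H_*(\CF_i)$ for $-mn\le i<-m(n-2)$, first for $1_n^{[m]}$ and then for $\sigma^{[m]}$. Therefore $\kappa(\sigma^{[m]})\geq mn-m(n-2)=2m$.
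\end{proof}

\begin{corollary}
Let $m\geq1$. Any two transverse links with the same self-linking number, of the same or of different smooth types, have braid representatives of equal index whose annular Khovanov homologies agree in the top $m$ and bottom $m$ annular gradings. Moreover, the spectral sequence from annular Khovanov homology to Khovanov homology has arbitrarily long nonzero differentials among closed braids that represent the unknot.
\end{corollary}

\begin{proof}
After positive stabilization, the two links are represented by braids on the same number $n\ge2$ of strands. These braids then have the same writhe, and Theorem \ref{thm:outer} applies.

For the second statement, $\kappa(\tau_m)$ is finite because $\psi(\tau_m)=0$, and it is at least $2m$. So $\vv_-$ is killed by a differential that lowers the annular grading by at least $2m$.
\end{proof}

\begin{thebibliography}{GLW}

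\bibitem[APS]{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).

\bibitem[BNM]{BNM} D. Bar-Natan and S. Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. 6 (2006).

\bibitem[GLW]{GLW} J. E. Grigsby, A. M. Licata and S. M. Wehrli, \emph{Annular Khovanov--Lee homology, braids, and cobordisms}, Pure Appl. Math. Q. 13 (2017); arXiv:1612.05953.

\bibitem[HL]{HL} D. Hubbard and C. R. S. Lee, \emph{Stability and triviality of the transverse invariant from Khovanov homology}, arXiv:1807.04864.

\bibitem[HS]{HS} D. Hubbard and A. Saltz, \emph{An annular refinement of the transverse element in Khovanov homology}, Algebr. Geom. Topol. 16 (2016); arXiv:1507.06263.

\bibitem[Kho]{Kho} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

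\bibitem[Lee]{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem[LNS]{LNS} R. Lipshitz, L. Ng and S. Sarkar, \emph{On transverse invariants from Khovanov homology}, Quantum Topol. 6 (2015); arXiv:1303.6371.

\bibitem[Mar]{Mar} G. Martin, \emph{Annular Rasmussen invariants: properties and 3-braid classification}, arXiv:1909.09245.

\bibitem[OS]{OS} S. Orevkov and V. Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications 12 (2003).

\bibitem[Pla]{Pla} O. Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. 13 (2006).

\bibitem[Ras]{Ras} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).

\bibitem[Rob]{Rob} L. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013).

\bibitem[Roz]{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014).

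\bibitem[SSS]{SSS} S. Sarkar, C. Seed and Z. Szab\'o, \emph{A perturbation of the geometric spectral sequence in Khovanov homology}, Quantum Topol. 8 (2017); arXiv:1410.2877.

\bibitem[TZ]{TZ} L. Truong and M. Zhang, \emph{Annular link invariants from the Sarkar--Seed--Szab\'o spectral sequence}, arXiv:1909.05191.

\bibitem[Tur]{Tur} P. Turner, \emph{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications 15 (2006).

\bibitem[Wri]{Wri} N. Wrinkle, \emph{The Markov theorem for transverse knots}, Ph.D. thesis, Columbia University, 2002.

\end{thebibliography}

\end{document}
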